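\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wL}{\widetilde{\mathcal{L}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dimH}{\dim_{\mathcal H}}

\begin{document}

\title[Numbers badly approximable by quadratic numbers]{A Jarn\'ik--Besicovitch theorem for numbers badly approximable by quadratic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real number can be badly approximable in degree $n$ in two senses: by integer polynomials, or by algebraic numbers. The first property implies the second. We prove that the converse fails in degree $2$, and that it fails by a power of the height. For every $w\ge2$ close enough to $2$, the numbers which are badly approximable by quadratic numbers, are not badly approximable by quadratic polynomials, and have Mahler exponent $w_2=w$ form a set of Hausdorff dimension $(7-2w)/3$. The exponent may also be prescribed as a continuous function of the point. In higher degrees, the corresponding lower bound is obtained under a non-concentration condition on the Veronese curve.
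\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$ be an integer and let $\xi\in\R$. The height $H(P)$ of an integer polynomial is the largest modulus of its coefficients, and the height $H(\alpha)$ of an algebraic number is that of its minimal polynomial over $\Z$. Mahler's exponent $w_n(\xi)$ and Koksma's exponent $w_n^*(\xi)$ are the suprema of the real numbers $w$ for which
$$0<|P(\xi)|\le H(P)^{-w},\qquad\text{respectively}\qquad 0<|\xi-\alpha|\le H(\alpha)^{-w-1},$$
has infinitely many solutions of degree at most $n$. Both exponents equal $n$ almost everywhere. For $w\ge n$, each of them equals $w$ on a set of Hausdorff dimension $(n+1)/(w+1)$ \cite{BS70,Ber83}. We refer to \cite{Bug04} for the general theory.

At the critical exponent $w=n$, three sets appear:
\begin{align*}
\cB_n&=\Big\{\xi:\ \inf_P\, H(P)^n|P(\xi)|>0\Big\},\\
\cB_n^*&=\Big\{\xi:\ \inf_\alpha\, H(\alpha)^{n+1}|\xi-\alpha|>0\Big\},\\
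\cW_n^*&=\Big\{\xi:\ \liminf_{H(\alpha)\to\infty}H(\alpha)^{n+1}|\xi-\alpha|<\infty\Big\}.
\end{align*}
Here $P$ runs over the non-zero integer polynomials, and $\alpha$ over the real algebraic numbers, of degree at most $n$. The sets $\cB_1$ and $\cB_1^*$ both consist of the usual badly approximable numbers. Davenport and Schmidt \cite{DS} proved that $\cW_2^*$ contains every transcendental number.

Problems 24 and 25 of \cite{Bug04} asked for transcendental elements of $\cB_n$ and of $\cW_n^*\cap\cB_n^*$. They were solved by Badziahin and Velani \cite{BV} for $n=2$, and by Beresnevich \cite{Ber15} in general (see also \cite{BNY}).

\begin{theorem}[\cite{Ber15}]\label{known}
For every $n\ge1$,
\begin{equation}\label{incl}
\cB_n\subset\cW_n^*\cap\cB_n^*,
\end{equation}
and $\cB_n$ has Hausdorff dimension $1$ in every interval.
\end{theorem}

In these works $\cB_n^*$ is reached only through (\ref{incl}). This leaves the basic question open:
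$$\text{Are the two notions of bad approximability the same?}$$
We know of no earlier example of a number in $\cB_n^*\setminus\cB_n$, for any $n$. Numbers with $w_n(\xi)\ne w_n^*(\xi)$ were found by R.~C.~Baker \cite{Bak76} and by Bugeaud \cite{Bug03,Bug12}, but these examples satisfy $w_n^*(\xi)>n$, so they do not belong to $\cB_n^*$.

\medskip

We show that the answer is negative for $n=2$, and we measure the difference. For a non-trivial compact interval $I$ and a continuous function $f:I\to[n,\infty)$, put
\begin{align*}
\cL_n(I,f)&=\{\xi\in I\cap(\cW_n^*\cap\cB_n^*)\setminus\cB_n:\ w_n(\xi)\ge f(\xi)\},\\
\wL_n(I,f)&=\{\xi\in I\cap(\cW_n^*\cap\cB_n^*)\setminus\cB_n:\ w_n(\xi)= f(\xi)\}.
\end{align*}

\begin{theorem}\label{main}
There is an absolute constant $\gamma\in(0,1)$ with the following property. For every non-trivial compact interval $I$ and every continuous function $f:I\to[2,2+\gamma]$, the sets $\cL_2(I,f)$ and $\wL_2(I,f)$ are dense in $I$, and
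\begin{equation}\label{result}
\dimH\cL_2(I,f)=\dimH\wL_2(I,f)=\frac{7-2\min_I f}{3}.
\end{equation}
\end{theorem}

Taking $f$ constant, we obtain in particular:
\begin{itemize}
\item the inclusion (\ref{incl}) is strict for $n=2$, and $\cB_2^*\setminus\cB_2$ has Hausdorff dimension $1$ in every interval;
\item a number badly approximable by quadratic numbers can be very well approximable by quadratic polynomials, and for $2<w\le2+\gamma$,
$$\dimH\{\xi\in\cB_2^*:\ w_2(\xi)=w\}=\frac{7-2w}{3}.$$
\end{itemize}
The last value is strictly smaller than the dimension $3/(w+1)$ of the whole level set of $w_2$.

\medskip

Let us describe the difficulty. If $\xi\in\cB_n^*$ and $|P(\xi)|\le e^{-\sigma}H(P)^{-n}$ with $\sigma$ large, then $|P'(\xi)|$ must be at most of order $e^{-\sigma}H(P)$. One expects such polynomials to make up a proportion $e^{-2\sigma}$ of all polynomials of the same height; see \cite{BBG} for the lower bound. To approach one of their roots, one therefore has to prescribe a block of about $2\sigma$ consecutive digits of $\xi$. The constructions of badly approximable points discard some intervals at every scale, and they give no control along such a block. Yet we need blocks of unbounded length, along which all algebraic numbers are avoided with one fixed constant.

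We work in the space of lattices, where orbits with the required behaviour are easy to write down. The main tool, Proposition \ref{glue}, joins two exponentially small families of orbits, and it moves the first family only in the direction tangent to the curve $(\xi,\dots,\xi^n)$. Its proof uses the spectral gap. It shows that the starting lattices from which the construction cannot go on form a set of exponentially small Haar measure. One then needs to know that the curve rarely meets such a set. This is Condition $\cC_n$, stated in Section \ref{seccond}. To obtain a non-constant exponent, we read the value of $f$ at the current point in each generation, as Barral and Seuret do in \cite{BaSe}.

The lower bound is proved in the following general form.

\begin{theorem}\label{main2}
Let $n\ge2$ and assume that $\cC_n$ holds. There is $\gamma\in(0,1)$ such that, for every non-trivial compact interval $I$ and every continuous function $f:I\to[n,n+\gamma]$, the set $\wL_n(I,f)$ is dense in $I$ and
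$$\dimH\wL_n(I,f)\ge1-\frac{2(\min_If-n)}{n+1}.$$
\end{theorem}

We prove $\cC_2$, so Theorem \ref{main} is unconditional. We do not prove $\cC_n$ for $n\ge3$, and in those degrees the result remains conditional. Also, our constant $\gamma$ is small. One has $w_2\le3$ on $\cB_2^*$, and we do not know whether all of $[2,3]$ is attained.

Section \ref{seccond} contains the definitions and the results on the space of lattices. Theorem \ref{main2} is proved in Section \ref{seclow}, and the upper bound in (\ref{result}) in Section \ref{secup}. Condition $\cC_2$ is verified in Section \ref{secexa}.

\section{Definitions and condition $\cC_n$}\label{seccond}

\subsection{Notations}

Fix $n\ge2$. Vectors of $\R^{n+1}$ are written $v=(v_0,v')$ with $v'=(v_1,\dots,v_n)$. We use the supremum norm and the associated operator norm. Lebesgue measure is denoted by $\ell$, and $\mathrm{Id}$ is the identity matrix. The sets that we measure are all analytic, hence measurable.

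Let $G=\mathrm{SL}_{n+1}(\R)$, let $X$ be the space of unimodular lattices in $\R^{n+1}$, and let $m$ be the invariant probability measure on $X$. For $y\in X$, $\lambda(y)$ is the norm of a shortest non-zero vector of $y$. The sets $\{\lambda\ge\kappa\}$ are compact, and every compact set lies in one of them. We set
\begin{gather*}
a_t=\diag\big(e^{nt/(n+1)},e^{-t/(n+1)},\dots,e^{-t/(n+1)}\big),\\
u(x)v=(v_0+x\cdot v',\,v'),\qquad \bar u(x)v=(v_0,\,v'+v_0x)\qquad(x\in\R^n),\\
u_s=u(s,0,\dots,0),\qquad U_r=\{u_s:|s|\le r\},\qquad G_\rho=\{g\in G:\|g-\mathrm{Id}\|\le\rho\}.
\end{gather*}
Thus $a_tu(x)a_{-t}=u(e^tx)$, and $a_tG_\rho a_{-t}\subset G_{e^t\rho}$ for $t\ge0$.

Let $D\subset G$ be the group of lower triangular matrices with positive diagonal. Conjugation by $a_t$ multiplies the entries $\omega_{j0}$, $j\ge1$, of $\omega\in D$ by $e^{-t}$ and fixes the others. If $\omega$ stays in a compact subset of $D$ and $|s|$ is small, then
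\begin{equation}\label{holo}
u_s\,\omega=\omega'\,u_{s'},\qquad s'=\frac{s\,\omega_{11}}{\omega_{00}+s\,\omega_{10}},
\end{equation}
where $\omega'$ stays in a compact subset of $D$. The maps $s\mapsto s'$ are uniformly bi-Lipschitz.

With $\xi\in\R$ we associate the lattice
$$\Lambda(\xi)=\Big\{\Big(P(\xi),P'(\xi),\dots,\frac{P^{(n)}(\xi)}{n!}\Big):\ P\in\Z[x],\ \deg P\le n\Big\}=\tau(\xi)\Z^{n+1},$$
where $\tau(\xi)$ is upper triangular with entries $\binom ji\xi^{j-i}$. We have $\Lambda(\xi+h)=\tau(h)\Lambda(\xi)$ and $\Lambda(\xi+1)=\Lambda(\xi)$. For $|h|\le1$ and $t\ge0$,
\begin{equation}\label{lin}
a_t\tau(h)a_{-t}=u_{he^t}+O\big(|h|+h^2e^t\big).
\end{equation}

\subsection{Condition $\cC_n$: non-concentration}

\

\smallskip
\noindent{\bf Condition $\cC_n$:} There are constants $C_1\ge1$ and $\eta\in(0,1]$, and a compact set $\Omega_0\subset D$, such that for all $T\ge1$, all $\rho\in(0,1/2)$ and all compact sets $Z\subset X$,
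$$\ell\{\xi\in[0,1]:\ a_T\Lambda(\xi)\in Z\}\le C_1\big(m(G_\rho\Omega_0Z)+\rho^{\eta}+\rho^{-C_1}e^{-\eta T}\big).$$

\smallskip
This condition holds, with $\Omega_0=\{\mathrm{Id}\}$, as soon as the curves $\xi\mapsto a_T\Lambda(\xi)$ equidistribute at an exponential rate with respect to a Sobolev norm. Equidistribution of translates of non-degenerate curves is due to Shah \cite{Shah}, and a rate was obtained for planar curves by Yang \cite{Yang}. The presence of $\Omega_0$ will allow a short direct proof of $\cC_2$.

\subsection{Admissible lattices}

For $y\in X$ we put
$$V(y;\kappa,r,M)=\ell\big\{s\in[-r,r]:\ \lambda(a_tu_sy)\ge\kappa\text{ for all }t\in[0,M]\big\}.$$
A small number $\delta>0$ is fixed in the next definition, and omitted from the terminology.

\begin{definition}\label{defadm}
Let $0<\kappa\le1$, $M\ge1$ and $0\le\sigma\le M/4$. A lattice $z$ is $(\kappa,\sigma,M)$-admissible when the following three properties hold.
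\begin{enumerate}
\item[(A1)] The lattice $a_{2M}z$ contains a primitive vector $v$, called marked, such that $e^\sigma|v_0|$, $e^\sigma|v_1|$ and $\|v'\|$ belong to $[\kappa,1/\kappa]$. For $M\le t\le4M$, every vector of $a_tz$ outside $\Z\,a_{t-2M}v$ has norm at least $\kappa$.
\item[(A2)] The lattice $a_{2M}z$ has at most $e^{\delta M}$ vectors in the box
$$|v_0|\le\kappa Me^\sigma,\qquad|v_1|\le\kappa Me^{-\sigma},\qquad\|v'\|\le\kappa M.$$
\item[(A3)] $V\big(a_{4M}z;\,\kappa,\,(\kappa M^2)^{-1},\,2M\big)\ge\kappa e^{-\delta M}$.
\end{enumerate}
\end{definition}

Property (A1) will produce a polynomial with a small value and a small derivative, and exclude all others. Property (A2) is needed for the exact dimension, and (A3) allows the construction to continue. All three become weaker when $\kappa$ decreases.

\begin{lemma}\label{stab}
For every compact set $\Omega\subset D$ there is $C\ge1$ such that the following holds when $M$ is large in terms of $\kappa$ and $\Omega$. If $z$ is $(\kappa,\sigma,M)$-admissible and $a_M\tilde z\in G_{e^{-7M}}\,\Omega\, a_Mz$, then $\tilde z$ is $(\kappa/C,\sigma,M)$-admissible.
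\end{lemma}

\begin{proof}
For $M\le t\le4M$ we have $a_t\tilde z=g_t\omega_ta_tz$, where $\|g_t-\mathrm{Id}\|\le e^{t-8M}$ and $\omega_t$ stays in a compact subset of $D$. So norms of vectors change by bounded factors. At $t=2M$, the entries $(j,0)$, $j\ge1$, of $\omega_t^{\pm1}$ are $O(e^{-M})$, and $e^{\sigma-M}\le e^{-M/2}e^{-\sigma}$. Hence $g_t\omega_t$ changes the three quantities in (A1) by bounded factors. For the same reason, its inverse maps the box of (A2) with parameter $\kappa/C$ into the box with parameter $\kappa$. Finally, (\ref{holo}) gives, for $0\le t\le2M$ and small $s$,
$$a_tu_sa_{4M}\tilde z=(a_tu_sg_{4M}u_{-s}a_{-t})\,(a_t\omega'a_{-t})\,a_tu_{s'}a_{4M}z.$$
The two factors in parentheses are bounded, and (A3) follows.
\end{proof}

\subsection{Preliminary results}

The first lemma is the classical simplex argument, which goes back to Davenport \cite{Dav}. It is also valid for $n=1$.

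\begin{lemma}\label{simplex}
Let $K\subset X$ be compact and let $\delta'>0$. There is $\kappa>0$ such that for $y\in K$ and $M\ge1$, each of the sets
\begin{gather*}
\{x\in[0,1]^n:\ \lambda(a_tu(x)y)\ge\kappa\text{ for }0\le t\le M\},\\
\{x\in[0,1]^n:\ \lambda(a_{-t}\bar u(x)y)\ge\kappa\text{ for }0\le t\le M\}
\end{gather*}
has measure at least $e^{-\delta'M}$.
\end{lemma}

\begin{proof}
The dual lattice of $a_tu(x)y$ is $a_{-t}\bar u(-x)y^*$, and duality preserves compactness. So it suffices to treat the second set, by an argument which also applies to the cube $[-1,0]^n$.

Choose $\beta>0$ with $\lambda\ge2\beta$ on $K$ and $(n+1)!\,2^n\beta^{n+1}<1$. Let $R$ be a large integer and $N=\lceil M/\log R\rceil$. Say that $v\in y$ has class $k\ge1$ if
$$\beta R^{(k-1)n/(n+1)}<|v_0|\le\beta R^{kn/(n+1)},$$
and put $p_v=-v'/v_0$. Let $Q$ be a cube of side $R^{-k}$ and let $x\in Q$. If $v$ has class $k$ and $p_v$ is within $R^{-k-1}$ of $Q$, then $\|v'+v_0x\|\le2|v_0|R^{-k}$. The determinant of $n+1$ such vectors is an integer of modulus at most $(n+1)!\,2^n\beta^{n+1}$, so it vanishes. Thus these points $p_v$ lie in one affine hyperplane.

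Start with the $R^n$ cubes of side $1/R$. For $k=1,\dots,N$, cut each remaining cube of side $R^{-k}$ into $R^n$ cubes, and discard the $O(R^{n-1})$ of them which are within $R^{-k-1}$ of its hyperplane. The remaining measure is at least $(1-O(1/R))^N\ge e^{-\delta'M}$, provided $R$ is large.

Let $x$ remain and let $0\le t\le M$. If $v$ has class $k\le N$, then $|v_0|\,\|v'+v_0x\|^n\ge\beta^{n+1}R^{-2n}$, so that $\|a_{-t}\bar u(x)v\|\ge\beta R^{-2}$. If $k>N$, the first coordinate of $a_{-t}\bar u(x)v$ has modulus at least $\beta$. If $v\neq0$ and $|v_0|\le\beta$, then $\|v'+v_0x\|\ge\beta$.
\end{proof}

\begin{lemma}\label{pattern}
For every $\delta>0$ there is $\kappa_1\in(0,1]$ such that the following holds for all large $M$ and all $\sigma\in[0,M/4]$. The $(\kappa_1,\sigma,M)$-admissible lattices $z$ which satisfy $\lambda(a_tz)\ge\kappa_1$ for $0\le t\le M$ form a set of measure at least $e^{-2\sigma-\delta M}$.
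\end{lemma}

\begin{proof}
Put $\delta'=\delta/10$ and $t_1=(n+1)\sigma/n$. Implied constants may depend on $\delta$. We construct $a_{2M}z$ in three steps.

\smallskip
$\bullet$ {\it The marked vector.} By Lemma \ref{simplex} in dimension $n-1$, there are $\beta\in(0,1]$ and a set of $\hat x\in[0,1]^{n-1}$ of measure at least $e^{-\delta'M}$ on which
$$\max\big(Q^{n-1}|p+\hat q\cdot\hat x|,\ Q^{-1}\|\hat q\|\big)\ge\beta$$
for all $1\le Q\le e^{\sigma/n}$ and all non-zero $(p,\hat q)\in\Z\times\Z^{n-1}$. Let $x=(\hat x,x_n)$ with $e^{-\sigma}\le x_n\le2e^{-\sigma}$. Let $0\le t\le t_1$ and $Q=e^{t/(n+1)}\le e^{\sigma/n}$. If $q=(\hat q,q_n)\in\Z^n$, $(p,\hat q)\ne0$ and $\|q\|<\beta Q/4$, then
$$|p+q\cdot x|\ge\beta Q^{1-n}-\tfrac12\beta Qe^{-\sigma}\ge\tfrac12\beta Q^{1-n}.$$
So the vectors of $a_tu(x)\Z^{n+1}$ have norm at least $\beta/4$, apart from the multiples of the image of $e_n=(0,\dots,0,1)$. At $t=t_1$, that image has first coordinate $e^\sigma x_n\ge1$.

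Let $g=\diag(1/\det g',g')$, where the $n\times n$ matrix $g'-\mathrm{Id}$ has all its entries in $[0,1/(2n)]$ and its $(1,n)$ entry in $[e^{-\sigma}/(4n),e^{-\sigma}/(2n)]$. The lattices $y=gu(x)\Z^{n+1}$ stay in a fixed compact set. For $w\in[0,1]^n$ put $z_1=\bar u(w)y$. The primitive vector $v=\bar u(w)gu(x)e_n$ of $z_1$ has non-negative coordinates, and
\begin{equation}\label{marked}
v_0\asymp e^{-\sigma},\qquad v_1=g'_{1n}+v_0w_1\asymp e^{-\sigma},\qquad\|v'\|\asymp1.
\end{equation}
The matrices $a_t\bar u(w)ga_{-t}$ are bounded for $t\ge0$. Hence the vectors of $a_tz_1$ outside $\Z a_tv$ have norm $\gg1$ for $0\le t\le t_1$, and $\lambda(a_{t_1}z_1)\gg1$.

\smallskip
$\bullet$ {\it The past.} For each $(x,g)$, Lemma \ref{simplex} gives a set of $w$ of measure at least $e^{-2\delta'M}$ on which $\lambda(a_{-t}z_1)\gg1$ for $0\le t\le2M$.

Let $\nu(w)$ be the number of vectors $b$ of $z_1$ with $|b_0|\le(n+1)Me^\sigma$, $|b_1|\le Me^{-\sigma}$ and $\|b'\|\le M$. Those with $|b_0|\le M$ number $O(M^{n+1})$. For $N\ge M$, those with $N<|b_0|\le2N$ come from $O(N^{n+1})$ vectors of $y$, and each of these is counted for a set of $w$ of measure at most $(2M/N)^ne^{-\sigma}$. Summing over dyadic $N\le(n+1)Me^\sigma$, we get $\int\nu(w)\,dw\ll M^{n+1}$. So for large $M$, we can impose $\nu(w)\le e^{\delta M}$ and keep half of the set of $w$.

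On compact sets, Haar measure is comparable to $dw\,dg'\,dx$, and the projection from $G$ to $X$ has bounded multiplicity. The lattices $z_1$ thus fill a set of measure $\gg e^{-2\sigma-3\delta'M}$.

\smallskip
$\bullet$ {\it The future.} For each $z_1$, Lemma \ref{simplex} gives a set $\Xi\subset[0,1]^n$ of measure at least $e^{-4\delta'M}$ such that $\lambda(a_tu(\zeta)a_{t_1}z_1)\gg1$ for $\zeta\in\Xi$ and $0\le t\le4M$. Let $\Xi_*$ be the set of $\zeta\in\Xi$ for which
\begin{equation}\label{dens}
\ell\big\{|s|\le M^{-2}:\ \zeta+(se^{t_1-2M},0,\dots,0)\in\Xi\big\}\ge\tfrac14M^{-2}e^{-4\delta'M}.
\end{equation}
Cut each line parallel to the first axis into segments of length $M^{-2}e^{t_1-2M}$. In a segment which meets $\Xi\setminus\Xi_*$, the set $\Xi$ has density less than $\frac14e^{-4\delta'M}$. Therefore $\ell(\Xi_*)\ge\frac12e^{-4\delta'M}$.

By Fubini's theorem, one value of $\zeta$ belongs to $\Xi_*$ for a set of $z_1$ of measure $\gg e^{-2\sigma-7\delta'M}$. For these lattices set
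$$z=a_{-2M}\,u(e^{-t_1}\zeta)\,z_1.$$
The factor $u(e^{-t_1}\zeta)$ stays bounded under conjugation by $a_t$ for $t\le t_1$. It preserves the orders of magnitude in (\ref{marked}), because $0\le e^{-t_1}\zeta\cdot v'\ll e^{-\sigma}$. This gives (A1) and the bound for $0\le t\le M$. Property (A2) follows from $\nu(w)\le e^{\delta M}$, and (A3) from (\ref{dens}).
\end{proof}

\subsection{A gluing property}

Let $S\subset G$ be the copy of $\mathrm{SL}_2(\R)$ acting on the coordinates $v_0,v_1$. We write $\vol$ for a Haar measure on $S$, and $|h|$ for the Euclidean operator norm of $h\in S$. Put
$$B=\{h\in S:|h|\le2\},\qquad\Sigma_r=\{h\in S:|h|\le4e^{r/2}\},$$
so that $\vol\Sigma_r\ll e^r$.

Let $\pi$ be the representation of $S$ on the functions of mean zero in $L^2(X)$. Since $n\ge2$, it is tempered \cite[Chapter V, \S3.3]{HT}. By \cite{CHH}, its matrix coefficients at $\mathrm{SO}(2)$-finite vectors $\varphi,\psi$ are bounded by $\|\varphi\|\,\|\psi\|$ times the Harish-Chandra function, times the square root of the product of the dimensions of their $\mathrm{SO}(2)$-spans. The Harish-Chandra function tends to $0$ at infinity. We use two consequences.
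\begin{enumerate}
\item[(G1)] If $\mu_r$ is the normalized Haar measure on $\Sigma_r$, then $\|\pi(\mu_r)\|\to0$ as $r\to\infty$.
\item[(G2)] If $\chi\in L^1(S)$, then $\|\pi(\chi)\pi(h)\pi(\chi)\|\to0$ as $h\to\infty$ in $S$.
\end{enumerate}
For (G1), note that $\mu_r$ is bi-invariant under $\mathrm{SO}(2)$. For (G2), approximate $\chi$ in $L^1$ by functions which are $\mathrm{SO}(2)$-finite on both sides.

The next lemma adapts the bound of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} for random walks on expanders.

\begin{lemma}\label{expand}
There are $r\ge1$ and $c_0>0$ such that, if $N\ge1$ and $m(A)>e^{-N}$, then $m(Ba_{kr}A)>c_0$ for more than $2N/3$ of the integers $k\in[1,N]$.
\end{lemma}

\begin{proof}
Write $a_r=d_rz_r$, where $d_r=\diag(e^{r/2},e^{-r/2})\in S$ and $z_r$ commutes with $S$. Then $Ba_rB\subset\Sigma_rz_r$. We transport $\vol$ to the coset $Sz_r$. Let $x_0$ have law $m$, let $g_1,\dots,g_N$ be uniform in $\Sigma_rz_r$, all independent, and put $x_k=g_kx_{k-1}$. Let $p$ be the probability that $x_k\in F_k:=Ba_{kr}A$ for every $k\in[1,N]$.

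Let $\mathcal P$ be the transition operator. On $L^2(X)$ we have $\|\mathcal P\mathbf 1_{F}\|\le m(F)^{1/2}+\|\pi(\mu_r)\|$, where $\mathbf 1_F$ acts by multiplication. Hence
\begin{equation}\label{walk}
p\le\prod_{k=1}^N\min\big(1,\ m(F_k)^{1/2}+\|\pi(\mu_r)\|\big).
\end{equation}

We claim that $m(A)\le C^Np$, with $C$ independent of $r$. Consider the set of $(x_0,g_1,\dots,g_N,h_0)\in X\times(Sz_r)^N\times B$ such that
$$h_0^{-1}x_0\in A\qquad\text{and}\qquad h_k:=g_kh_{k-1}a_{-r}\in B\quad(1\le k\le N).$$
Each change of variable $g_k\mapsto h_k$ preserves volume, so this set has measure $m(A)(\vol B)^{N+1}$. On this set $g_k\in Ba_rB$ and $x_k=h_ka_{kr}h_0^{-1}x_0\in F_k$.

Now fix $x_0,g_1,\dots,g_N$. Since $h_N=g_N\cdots g_1h_0a_{-Nr}$, two possible values $h_0,h_0'$ satisfy $h_0^{-1}h_0'\in B^2\cap a_{-Nr}B^2a_{Nr}$. The elements of this intersection are bounded and have upper right entry $O(e^{-Nr})$, so its volume is $O(e^{-Nr})$. Consequently
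$$m(A)(\vol B)^{N+1}\ll e^{-Nr}(\vol\Sigma_r)^N\,p,$$
which proves the claim.

By (G1), we can choose $r$ and $c_0$ with $C(c_0^{1/2}+\|\pi(\mu_r)\|)^{1/3}\le e^{-1}$, and we may assume $C\geq1$. If $m(F_k)\le c_0$ for at least $N/3$ indices, then (\ref{walk}) yields $m(A)\le e^{-N}$.
\end{proof}

Expansion is used in a related spirit in \cite{MMS}, to join two families of continued fractions with bounded partial quotients.

\begin{proposition}\label{glue}
There are $\ep_0\in(0,1)$, $C_0\ge1$ and a compact set $\Omega_1\subset D$ such that the following holds for all large $M$. If $A,A'\subset X$ both have measure at least $e^{-\ep_0M}$, then for some $t\in[M/2,M]$,
$$m\big(U_{C_0}a_tA\cap\Omega_1a_tA'\big)\ge M^{-3}\,m(A)\,m(A').$$
\end{proposition}

\begin{proof}
With $r$ as in Lemma \ref{expand}, put $\ep_0=1/(4r)$, $N=\lfloor M/(2r)\rfloor$ and $t_k=M/2+kr$ for $1\le k\le N$. Let $W$ be a compact symmetric neighbourhood of the identity in $S$ with $W^3\subset G_{1/10}$, and let $W_0$ be another one with $W_0^2\subset W$.

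\smallskip
$\bullet$ {\it Points of high density.} Put $\alpha=m(A)\vol(W_0)/(2N)$. Let $E_k$ be the set of $x\in a_{t_k}A$ such that $\vol\{h\in W:hx\in a_{t_k}A\}<\alpha$. For every $y\in X$ we have $\vol\{h\in W_0:hy\in E_k\}\le\alpha$: if this set contains $h_0$, apply the definition of $E_k$ to $h_0y$. Integration in $y$ gives $m(E_k)\le m(A)/(2N)$. So $A_*=A\setminus\bigcup_ka_{-t_k}E_k$ has measure at least $m(A)/2>e^{-N}$. Define $\alpha'$ and $A_*'$ from $A'$ in the same way.

Apply Lemma \ref{expand} to $a_{M/2}A_*$ and to $a_{M/2}A'_*$. Some $t=t_k$ is suitable for both. Since finitely many left translates of $W$ cover $B$, the sets $Wa_tA_*$ and $Wa_tA'_*$ have measure at least a constant $c_1>0$.

Let $F=W^2a_tA_*$ and $F'=W^2a_tA'_*$. The function $\mathbf 1_F$ dominates the convolution of $\mathbf 1_{Wa_tA_*}$ with $\chi=\mathbf 1_W/\vol W$, and similarly for $F'$. By (G2), there is a fixed element $d=\diag(\beta,1/\beta)\in S$, with $\beta\ge1$, such that
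$$m(F\cap d^{-1}F')\ge c_1^2/2.$$
For $x\in F\cap d^{-1}F'$, the sets
$$\Theta=\{h\in W^3:hx\in a_tA\},\qquad\Theta'=\{h'\in W^3:h'dx\in a_tA'\}$$
have volumes at least $\alpha$ and $\alpha'$.

\smallskip
$\bullet$ {\it Local product.} Let $h\in\Theta$ and $h'\in\Theta'$. The upper left entry of $h'dh^{-1}$ is at least $1/2$. So $h'dh^{-1}=\omega^{-1}u_s$, where $|s|\le C_0$ and $\omega$ lies in a fixed compact set $\Omega_1\subset D\cap S$. The element
$$g=u_sh=\omega h'd$$
lies in a fixed compact set $W'\subset S$, and $gx\in U_{C_0}a_tA\cap\Omega_1a_tA'$.

The second row of $g$ is that of $h$, and the ratio $g_{01}/g_{00}$ is the corresponding ratio for $h'd$. These three numbers form a system of smooth coordinates on $\{g\in S:g_{00}>0\}$. The second rows of the elements of $\Theta$ fill a planar set of measure $\gg\alpha$. The ratios coming from $\Theta'$ fill a linear set of measure $\gg\alpha'$. Hence
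$$\vol\{g\in W':\ gx\in U_{C_0}a_tA\cap\Omega_1a_tA'\}\gg\alpha\alpha'.$$
Integrating in $x$ and using the invariance of $m$, we find that the intersection has measure $\gg N^{-2}m(A)m(A')$.
\end{proof}

\section{Lower bound for the Hausdorff dimension in Theorem \ref{main2}}\label{seclow}

We assume $\cC_n$, and we fix
$$c=\min\Big(\frac19,\frac{\eta}{18C_1}\Big),\qquad\ep=\frac14\min\Big(\frac{\ep_0c}{2},\,9\eta c,\,\frac\eta2\Big),\qquad\gamma=\frac{\ep c}{4}.$$
These constants depend only on $n$.

\subsection{First simplifications}

Let $J\subset I$ be a non-trivial closed interval of length at most $1$, let $0<\delta\le\ep$, and put
$$\theta=\frac{\max_Jf-n}{n+1}\le\frac{\ep c}4.$$
We shall construct a non-zero finite measure $\mu$, carried by $\wL_n(I,f)\cap J$, such that for all sufficiently short intervals $\Delta$,
\begin{equation}\label{frost}
\mu(\Delta)\le|\Delta|^{1-2\theta-8\delta}.
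\end{equation}
This proves Theorem \ref{main2}. Indeed, density follows because $J$ is arbitrary. By the mass distribution principle \cite{Fal}, the dimension is at least $1-2\theta-8\delta$. It remains to let $\delta$ tend to $0$ and to shrink $J$ to a point where $f$ is minimal.

\subsection{Construction of one generation}

\begin{proposition}\label{step}
There are $\kappa\in(0,1]$ and $M_*$, depending only on $n$ and $\delta$, such that the following holds. Let $M=cT\ge M_*$, $0\le\sigma\le\ep M$ and $0<\kappa_0\le1$. For $\xi\in\R$, let $\mathcal S(\xi)$ be the set of $s\in[-1,1]$ for which the lattice $z=a_T\Lambda(\xi+se^{-T})$ is $(\kappa,\sigma,M)$-admissible and satisfies
$$\lambda(a_tz)\ge\kappa\kappa_0\qquad(0\le t\le M).$$
Let $\mathcal E$ be the $1$-periodic set of those $\xi$ for which
\begin{equation}\label{viable}
V\big(a_T\Lambda(\xi);\kappa_0,1/M,M\big)\ge e^{-2\delta M}
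\end{equation}
but $\ell(\mathcal S(\xi))<e^{-2\sigma-4\delta M}$. Then $\ell(\mathcal E\cap[0,1])\le e^{-3\ep T}$.
\end{proposition}

\begin{proof}
We take $\kappa=\kappa_1/C'$, where $\kappa_1$ is given by Lemma \ref{pattern} and $C'$ is large in terms of $n$. The constant $C$ and the implied constants below depend only on $n$.

Let $Z$ be the image under $\xi\mapsto a_T\Lambda(\xi)$ of a compact subset of $\mathcal E\cap[0,1]$. Put
$$\rho=e^{-9M},\qquad r=M^{-1/2},\qquad Z^+=G_\rho\Omega_0Z,\qquad Z_1=U_{3r}Z^+.$$
It is enough to prove that $m(Z_1)<e^{-\ep_0M/2}$. Condition $\cC_n$ then bounds the measure of the compact subset by $3C_1e^{-4\ep T}$. Suppose therefore that $m(Z_1)\ge e^{-\ep_0M/2}$.

Each $y\in Z^+$ has the form $g\omega a_T\Lambda(\xi)$ with $g\in G_\rho$, $\omega\in\Omega_0$ and $\xi\in\mathcal E$. By (\ref{holo}), for $|s|\le4r$,
\begin{equation}\label{transfer}
u_sy=(u_sgu_{-s})\,\omega'\,u_{s'}a_T\Lambda(\xi).
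\end{equation}
So (\ref{viable}) gives $V(y;\kappa_0/C,r,M)\gg e^{-2\delta M}$. Let
$$A=\{x\in U_rZ^+:\ \lambda(a_tx)\ge\kappa_0/C\text{ for }0\le t\le M\}.$$
For every $x\in Z_1$ we have $\ell\{|s|\le4r:u_sx\in A\}\gg e^{-2\delta M}$. Integration over $Z_1$ gives $r\,m(A)\gg e^{-2\delta M}m(Z_1)$. Hence, for large $M$,
$$m(A)\ge e^{-2\delta M}m(Z_1)\ge e^{-\ep_0M}.$$
Let $A'$ be the set of lattices described in Lemma \ref{pattern}. Its measure is at least $e^{-2\sigma-\delta M}\ge e^{-\ep_0M}$. Proposition \ref{glue} provides $t_0\in[M/2,M]$ such that
$$\mathcal G=a_{-t_0}\big(U_{C_0}a_{t_0}A\cap\Omega_1a_{t_0}A'\big)$$
satisfies $m(\mathcal G)\ge M^{-3}e^{-2\sigma-3\delta M}m(Z_1)$.

Let $x\in\mathcal G$. For $0\le t\le t_0$, the lattice $a_tx$ differs by a bounded matrix from an element of $a_tA$. For $t\ge t_0$, it differs by a bounded element of $D$ from $a_tx'$, for one $x'\in A'$. Thus $\lambda(a_tx)\gg\kappa_0\kappa_1$ for $0\le t\le M$. By Lemma \ref{stab}, $x$ is admissible with a parameter $\gg\kappa_1$.

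We have $\mathcal G\subset U_{2r}Z^+$, because $C_0e^{-M/2}\le r$. Therefore
$$\int_{Z_1}\ell\{|s|\le r:\ u_sx\in\mathcal G\}\,dm(x)=2r\,m(\mathcal G).$$
It follows that some $y\in Z^+$ satisfies
$$\ell\{|s|\le4r:\ u_sy\in\mathcal G\}\ge M^{-4}e^{-2\sigma-3\delta M}.$$
Let $\xi\in\mathcal E$ correspond to $y$. By (\ref{lin}), (\ref{transfer}) and the inequality $T\ge9M$,
$$a_T\Lambda(\xi+s'e^{-T})=g_1\,\omega'^{-1}\,u_sy,\qquad\|g_1-\mathrm{Id}\|\ll e^{-9M}.$$
Applying Lemma \ref{stab} once more, we see that $s'\in\mathcal S(\xi)$ whenever $|s|\le4r$ and $u_sy\in\mathcal G$, provided $C'$ is large. So $\ell(\mathcal S(\xi))\gg M^{-4}e^{-2\sigma-3\delta M}$. For large $M$, this contradicts $\xi\in\mathcal E$.
\end{proof}

\subsection{Induction}

Take $T_0$ large in terms of $n$, $\delta$ and $J$, and define
$$M_k=cT_k,\qquad T_k^*=T_k+2M_k,\qquad T_{k+1}=T_k+4M_k.$$
These sequences are geometric, with ratio at most $2$. By compactness, we can then choose $\kappa_0\in(0,\kappa]$ so small that (\ref{viable}) holds with $T=T_0$ for every $\xi$. This order of choices is allowed because $M_*$ does not depend on $\kappa_0$.

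Let $\mathcal E_k$ be the union of the sets $\mathcal E$ of Proposition \ref{step}, for $T=T_k$ and for all integers $\sigma\in[0,\ep M_k]$. We define a random sequence $(\xi_k)$, which may stop. The point $\xi_0$ is uniform in the middle third of $J$. Suppose that $\xi_k$ is defined and satisfies (\ref{viable}) with $T=T_k$.
\begin{enumerate}
\item If $\xi_k\in\mathcal E_k$, the sequence stops.
\item Otherwise put $\sigma_k=0$ if $k$ is not a square, and
$$\sigma_k=\Big\lceil\frac{f(\xi_k)-n}{n+1}\,T_k^*+\sqrt{T_k}\Big\rceil$$
if $k$ is a square.
\item Choose $s$ uniformly in the set $\mathcal S(\xi_k)$ associated with $T_k$ and $\sigma_k$, and put $\xi_{k+1}=\xi_k+se^{-T_k}$.
\end{enumerate}
The points $\xi_k$ stay in $J$. We have $\sigma_k\le\bar\sigma_k\le\ep M_k$, where $\bar\sigma_k=\theta T_k^*+\sqrt{T_k}+1$ if $k$ is a square and $\bar\sigma_k=0$ otherwise. The lattice $a_{T_k}\Lambda(\xi_{k+1})$ is $(\kappa,\sigma_k,M_k)$-admissible. Since $M_{k+1}\le2M_k$, property (A3) shows that $\xi_{k+1}$ satisfies (\ref{viable}) with $T=T_{k+1}$. So the induction can proceed.

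Consider the law of $\xi_k$ on the event that it is defined. In step (3), the density of $s$ is at most $e^{2\bar\sigma_k+4\delta M_k}$ on $[-1,1]$. Hence the law of $\xi_k$ has density at most $N_k$, where $N_0=3/|J|$ and $N_{k+1}=2e^{2\bar\sigma_k+4\delta M_k}N_k$. Using $\sum_{j<k}M_j\le T_k/4$, we obtain
\begin{equation}\label{Nk}
N_k\le N_0\,e^{7\ep T_k/4}\qquad\text{and}\qquad N_k\le N_0\exp\Big(2\sum_{j<k}\bar\sigma_j+2\delta T_k\Big).
\end{equation}
The probability that the sequence stops is thus at most
$$\sum_{k\ge0}N_k(M_k+1)e^{-3\ep T_k}<\frac12.$$
When it does not stop, it converges to a point $\xi\in J$, and
\begin{equation}\label{limit}
|\xi-\xi_k|\le2e^{-T_k}\qquad(k\ge0).
\end{equation}
We let $\mu$ be the law of $\xi$ on this event. Its mass is at least $1/2$.

\subsection{Scaling properties of $\mu$}

Implied constants may now depend on all the fixed parameters. Let $\Delta$ be an interval of length $e^{-t}$, with $T_k\le t<T_{k+1}$. Let $5\Delta$ be the concentric interval five times as long. By (\ref{limit}), $\mu(\Delta)\le\mathbb P(\xi_{k+1}\in5\Delta)$. Since the gaps between squares tend to infinity, $\sum_{j<k}\bar\sigma_j=o(T_k)$ when $k$ runs through the squares.

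\smallskip
Suppose first that $k$ is not a square, or that $t\ge T_k^*$. Then $T_j^*\le t$ for every square $j\le k$, so that $\sum_{j\le k}\bar\sigma_j\le(\theta+o(1))t$. By (\ref{Nk}),
$$\mu(\Delta)\le5e^{-t}N_{k+1}\le e^{-(1-2\theta-4\delta-o(1))t}.$$

\smallskip
Suppose next that $k$ is a square and $t<T_k^*$. We condition on $\xi_k$ and drop the index $k$ from $M_k$, $T_k^*$ and $\sigma_k$. The point $\xi_{k+1}$ is uniform in $\Xi=\xi_k+e^{-T_k}\mathcal S(\xi_k)$, and $\ell(\Xi)\ge e^{-T_k-2\sigma-4\delta M}$. We claim that
\begin{equation}\label{sparse}
\ell(\Xi\cap\Delta')\ll e^{\delta M-T^*}\quad\text{for every interval $\Delta'$ of length }e^{2\sigma-T^*}.
\end{equation}
Fix $\xi'\in\Xi\cap\Delta'$. Any point of $\Xi\cap\Delta'$ can be written $\xi''=\xi'+se^{-T^*}$ with $|s|\le e^{2\sigma}$. Let $b$ be the marked vector of $a_{T^*}\Lambda(\xi'')$. By (\ref{lin}), the lattice $a_{T^*}\Lambda(\xi')$ contains a vector
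$$v=u_{-s}b+O(e^{-8M}).$$
It satisfies $|v_0|\ll e^\sigma$, $|v_1|\asymp e^{-\sigma}$ and $\|v'\|\ll1$. By (A2), there are at most $e^{\delta M}$ such vectors when $k$ is large. Moreover $|v_0+sv_1|\ll e^{-\sigma}$, so each of them confines $s$ to an interval of bounded length. This proves (\ref{sparse}).

Covering $5\Delta$ by intervals $\Delta'$, we deduce that
$$\mathbb P(\xi_{k+1}\in5\Delta\mid\xi_k)\ll e^{T_k+5\delta M}\big(e^{-t}+e^{2\bar\sigma_k-T^*}\big).$$
This conditional probability vanishes unless $\xi_k$ is within $O(e^{-T_k})$ of $\Delta$, an event of probability $O(N_ke^{-T_k})$. Since $t<T^*$, (\ref{Nk}) gives
$$\mu(\Delta)\ll N_k\,e^{5\delta M}\big(e^{-t}+e^{-(1-2\theta-o(1))T^*}\big)\le e^{-(1-2\theta-7\delta-o(1))t}.$$
So (\ref{frost}) holds in both cases.

\subsection{Relation with $\wL_n(I,f)$}

Let $\xi$ be the limit of a sequence which does not stop. By (\ref{lin}) and (\ref{limit}), for $T_k\le t\le T_{k+1}$, the lattice $a_t\Lambda(\xi)$ is the image of $a_t\Lambda(\xi_{k+1})$ by a bounded element of $G$. At $t=T_k^*$, this element is $\mathrm{Id}+O(e^{-2M_k})$. Put $Q_k=e^{T_k^*/(n+1)}$. The marked vector of generation $k$ thus corresponds to a primitive integer polynomial $P_k$ with
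\begin{equation}\label{Pk}
H(P_k)\asymp Q_k,\qquad|P_k(\xi)|\asymp e^{-\sigma_k}Q_k^{-n},\qquad|P_k'(\xi)|\asymp e^{-\sigma_k}Q_k.
\end{equation}
Let $P$ be an integer polynomial of degree at most $n$ which belongs to none of the sets $\Z P_k$. Its vector in $a_t\Lambda(\xi)$ has norm $\gg1$ for every $t\ge T_0$. Taking $e^{t/(n+1)}$ equal to a large constant times $H(P)$, we get
\begin{equation}\label{others}
|P(\xi)|\gg H(P)^{-n}.
\end{equation}

\smallskip
$\bullet$ By (\ref{Pk}), (\ref{others}) and the continuity of $f$,
$$w_n(\xi)=n+\limsup_{k\to\infty}\frac{\sigma_k}{\log Q_k}=f(\xi).$$
Since $(\sigma_k)$ is unbounded, $\xi\notin\cB_n$.

\smallskip
$\bullet$ Let $\alpha$ be algebraic of degree at most $n$, with minimal polynomial $P$ of height $H$, and suppose that $|\xi-\alpha|\le H^{-n-1}$. If $P$ is none of the $\pm P_k$, then (\ref{others}) gives $H^{-n}\ll|P(\xi)|\ll H|\xi-\alpha|$. If $P=\pm P_k$, then $|\xi-\alpha|\ll e^{-T_k^*}\le e^{-\sigma_k}$, and Taylor's formula with (\ref{Pk}) gives
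$$e^{-\sigma_k}H^{-n}\ll|P'(\xi)|\,|\xi-\alpha|+H|\xi-\alpha|^2\ll e^{-\sigma_k}H\,|\xi-\alpha|.$$
In both cases $|\xi-\alpha|\gg H^{-n-1}$. Hence $\xi\in\cB_n^*$.

\smallskip
$\bullet$ Let $C$ be a large constant. By (\ref{Pk}) and Taylor's formula, $P_k$ takes opposite signs at the points $\xi\pm CQ_k^{-n-1}$ when $k$ is large. So it has a real root $\alpha_k\neq\xi$ with $|\xi-\alpha_k|\ll Q_k^{-n-1}$. Since $H(\alpha_k)\ll H(P_k)$, it follows that $\xi\in\cW_n^*$.

\smallskip
Thus $\mu$ is carried by $\wL_n(I,f)\cap J$, and Theorem \ref{main2} is proved.

\section{Upper bound for the dimensions}\label{secup}

Let $n=2$. There is nothing to prove if $\min_If=2$. Otherwise fix $w$ with $2<w<\min_If$, so that $w<3$. Let $\xi\in\cL_2(I,f)$. There are integer polynomials $P=ax^2+bx+c$ of arbitrarily large height $H$ with $|P(\xi)|\le H^{-w}$.

Since $\xi\in\cB_2^*$, every linear integer polynomial, and hence every product of two of them, satisfies $|P(\xi)|\gg H(P)^{-2}$. So for large $H$, the polynomial $P$ is quadratic and its discriminant $d$ is not a square. From
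$$d=P'(\xi)^2-4aP(\xi)=P'(\xi)^2+O(H^{1-w})$$
we see that $d\ge1$ and $|P'(\xi)|\asymp d^{1/2}$. The root $\alpha$ of $P$ nearest to $\xi$ is therefore real, and
$$H^{-3}\ll|\xi-\alpha|\le\frac{2|P(\xi)|}{|P'(\xi)|}\le4H^{-w}d^{-1/2}.$$
Given $\beta>0$, this forces $d\le H^{6-2w+\beta}$ for large $H$.

For a given non-square $d$, the number of polynomials with discriminant $d$ and height in $[Q,2Q]$ is $O(Q^{1+\beta})$. Indeed, $b$ determines the non-zero integer $ac$, and the divisor bound applies. For $0<s\le1$, the sum of the $s$-th powers of the radii $4H^{-w}d^{-1/2}$, over the relevant polynomials with $H\in[Q,2Q]$, is thus
$$\ll Q^{1+\beta-ws}\sum_{d\le(2Q)^{6-2w+\beta}}d^{-s/2}\ll Q^{7-2w-3s+2\beta}.$$
The sum over dyadic $Q$ converges when $3s>7-2w+2\beta$. Every point of $\cL_2(I,f)$ lies in infinitely many of the corresponding intervals. Letting $\beta\to0$ and $w\to\min_If$, we conclude that
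$$\dimH\wL_2(I,f)\le\dimH\cL_2(I,f)\le\frac{7-2\min_If}{3}.$$

\section{The quadratic case: condition $\cC_2$}\label{secexa}

For $n=2$, the curve $\Lambda(\xi)$ lies in a closed orbit of a symmetric subgroup of $G$. This allows us to use the thickening argument of Margulis, in the form given by Eskin and McMullen \cite{EM}. We need exponential mixing (see \cite[\S2.4]{KM}): there are $\eta_0>0$ and an $L^2$ Sobolev norm $\|\cdot\|_*$ such that, for $g\in G$ and smooth functions $F,\psi$ on $X$,
\begin{equation}\label{mixing}
\Big|\int F(gx)\psi(x)\,dm(x)-\int F\,dm\int\psi\,dm\Big|\ll\|g\|^{-\eta_0}\|F\|_*\|\psi\|_*.
\end{equation}

\subsection{From the curve to a closed orbit}

Let $L\subset G$ be the image of $\mathrm{SL}_2(\R)$ acting on binary quadratic forms. It is the identity component of the orthogonal group of $v_1^2-4v_0v_2$. It contains the matrices $\tau(\xi)$, and its Lie algebra is spanned by
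\begin{equation}\label{lie}
E_{01}+2E_{12},\qquad E_{00}-E_{22},\qquad2E_{10}+E_{21},
\end{equation}
where the $E_{ij}$ are the elementary matrices. The orbit $Y=L\Z^3$ is the image of $\mathrm{SL}_2(\R)/\mathrm{SL}_2(\Z)$, and it carries an $L$-invariant probability measure $m_Y$. The lattice associated with $h\in\mathrm{SL}_2(\R)$ satisfies $\lambda\gg\|h\|^{-2}$. Using the standard fundamental domain, we find that $Y_\rho=\{y\in Y:\lambda(y)\ge\rho\}$ satisfies
\begin{equation}\label{cusp}
m_Y(Y\setminus Y_\rho)\ll\rho.
\end{equation}

Let $\Omega$ be a compact neighbourhood of the identity in the two-dimensional group $L\cap D$. Let $\Omega_0$ be the closure of $\bigcup_{T\ge0}a_T\Omega a_{-T}$, which is a compact subset of $D$. The map $(\omega,\xi)\mapsto\omega\tau(\xi)$ is a diffeomorphism from $(L\cap D)\times\R$ onto an open subset of $L$. If $a_T\Lambda(\xi)\in Z$ and $\omega\in\Omega$, then $a_T\omega\Lambda(\xi)\in Z':=\Omega_0Z$. Consequently
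$$\ell\{\xi\in[0,1]:a_T\Lambda(\xi)\in Z\}\ll m_Y\{y:a_Ty\in Z'\}.$$
Now $a_T=b\cdot\diag(e^{T/2},1,e^{-T/2})$, where $b=\diag(e^{T/6},e^{-T/3},e^{T/6})$. The second factor belongs to $L$, so it preserves $m_Y$. Hence
\begin{equation}\label{toY}
\ell\{\xi\in[0,1]:a_T\Lambda(\xi)\in Z\}\ll m_Y\{y:by\in Z'\}.
\end{equation}

\subsection{Translates of the closed orbit}

Let $R\subset G$ be the group of matrices whose $(0,1)$ and $(2,1)$ entries vanish. Conjugation by $b$ increases the modulus of no entry of an element of $R$. By (\ref{lie}), the Lie algebras of $R$ and $L$ together span that of $G$. So there is $C_2\ge100$ such that, for $\rho<1/2$, every $g\in G_{\rho/C_2}$ can be written $g=ph$ with $p\in R\cap G_{\rho/4}$ and $h\in L$.

Let $\chi$ be a smooth probability density on $G$, supported in $G_{\rho/C_2}$, whose derivatives of order $j$ are $O(\rho^{-8-j})$. Put $F=\chi*\mathbf 1_{G_{\rho/2}Z'}$, so that
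$$\mathbf 1_{G_{\rho/4}Z'}\le F\le\mathbf 1_{G_\rho Z'}.$$
Let $\psi$ be the density of $\chi*(m_Y|_{Y_\rho})$ with respect to $m$. For $y\in Y_\rho$, the multiplicity of the map $g\mapsto gy$ on $G_{1/2}$ is bounded by a fixed power of $1/\rho$. Hence $\|F\|_*$ and $\|\psi\|_*$ are $O(\rho^{-C})$ for an absolute constant $C$.

If $g=ph$ as above and $bhy\in Z'$, then $bgy=(bpb^{-1})bhy\in G_{\rho/4}Z'$, so that $F(bgy)=1$. The invariance of $m_Y$ under $h$ and (\ref{cusp}) give
\begin{align*}
\int F(bx)\psi(x)\,dm(x)&=\int_G\chi(g)\int_{Y_\rho}F(bgy)\,dm_Y(y)\,dg\\
&\ge m_Y\{y:by\in Z'\}-O(\rho).
\end{align*}
By (\ref{mixing}), the left-hand side is at most $m(G_\rho Z')+O(\rho^{-2C}e^{-\eta_0T/6})$. Together with (\ref{toY}), this is Condition $\cC_2$.

Theorem \ref{main2} therefore applies with $n=2$. It gives density and the lower bound $1-\frac23(\min_If-2)$, which equals the upper bound of Section \ref{secup}. Theorem \ref{main} is proved.

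\end{document}
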